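\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the limit lamination theorem for $H$-disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Meeks and Tinaglia that
describes the limits of embedded constant mean curvature disks in $\R^3$ whose
boundaries diverge. The main step applies the maximum principle to one explicit
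function on the disks. It replaces both the one-sided curvature estimate for
$H$-disks and the structure theory of singular minimal laminations. We then
recover the one-sided estimate as a corollary.
\end{abstract}

\section{Introduction}

In this paper we simplify the proof of Theorem~1.1 of Meeks and
Tinaglia~\cite{mt13}, which extends the lamination theorem of Colding and
Minicozzi~\cite{cm4} from minimal disks to disks of constant mean curvature.

By an {\em $H$-disk} we mean a compact oriented disk embedded in $\R^3$ with
constant mean curvature $H\geq0$. We write $\B(R)$ for the open ball of radius
$R$ about the origin $\vec0$, and $|A_M|$ for the norm of the second
fundamental form of a surface $M$.

\begin{theorem}[Limit lamination theorem for $H$-disks~\cite{mt13}]\label{main}
Let $\varepsilon>0$ and let $M_n$ be $H_n$-disks with $\vec0\in M_n$,
$\partial M_n\cap\B(n)=\emptyset$ and $|A_{M_n}|(\vec0)\geq\varepsilon$. Then
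a subsequence, again denoted by $M_n$, satisfies exactly one of the following.
\begin{enumerate}[A.]
\item $M_n$ converges to a helicoid through $\vec0$, smoothly on compact sets
and with multiplicity one or two. Each component $\Delta$ of $M_n\cap\B(1)$ is
an open disk, its closure $\overline\Delta$ is a compact disk with piecewise
smooth boundary, and any two points of $\overline\Delta$ are at intrinsic
distance less than $10$ in $M_n$.
\item There are $p_n\in M_n$ with $p_n\to\vec0$ and $|A_{M_n}|(p_n)\to\infty$,
and:
\begin{enumerate}[(a)]
\item $M_n$ converges to a foliation of $\R^3$ by planes. The convergence is
$C^\alpha$, for every $\alpha\in(0,1)$, off the line through $\vec0$
orthogonal to these planes.
\item There are compact domains $\cC_n\subset M_n$ with
$M_n\cap\overline\B(1)\subset\cC_n\subset\B(2)$ and
$\partial\cC_n\subset\B(2)-\overline\B(1)$. Each $\cC_n$ is a union of one or
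two disjoint disks, each of which has intrinsic diameter less than $3$ and
meets $\B(1/n)$. Each component of $M_n\cap\B(1)$ is an open disk whose
closure is a compact disk with piecewise smooth boundary.
\end{enumerate}
\end{enumerate}
\end{theorem}

The hard point is to show that if the curvature blows up somewhere, then it
blows up along a whole line. One has to exclude a leaf that spirals into a
plane, which can happen when the boundaries stay at bounded
distance~\cite{cmx}. For minimal disks this is done by a flux
argument~\cite{cmp}. The proof in~\cite{mt13} uses the one-sided curvature
estimate for $H$-disks~\cite{mt9}, several arguments from the proof of that
estimate, and a theorem of Meeks, P\'erez and Ros on singular minimal
laminations~\cite{mpr11}.

We use none of these. Instead we examine the maximum of the function
\eqref{Q} below on the compact disks themselves (Claim~\ref{key}). The other
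steps also become shorter. A curve of vertical tangent planes cannot cross an
almost horizontal graph, and this shows directly that there are at most two
such curves (Claim~\ref{arcs}), in place of the three-case blow-up
in~\cite{mt13}. The disks in $\cC_n$ are obtained by flowing out from these
curves.

Three deep inputs are shared with~\cite{mt13}: the radius estimate and the
extension of multi-valued graphs from~\cite{mt7}, and the uniqueness of the
helicoid~\cite{mr} together with related facts on smooth minimal laminations.
They are stated in Section~\ref{sec:pre}. The uniqueness of the helicoid
depends on~\cite{cm4}, so we do not obtain a new proof of the minimal case.

Several ideas come from earlier work. The proof of Claim~\ref{helicoid} is the
one in~\cite{mt7,mt9}. The study of the curve of vertical tangent planes goes
back to Meeks~\cite{me1,me2} and is central to~\cite{mt9,mt13}, which contain
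statements like Claim~\ref{allgood}. The paths that give the diameter bound
are those of~\cite{mt13}. The conjugate of the height function is also used
in~\cite{bb,mr}, and the quadratic term in~\eqref{Q} is suggested by the
superharmonic functions of~\cite{ckmr}.

\section{Preliminaries.}\label{sec:pre}

We fix the following notation.
\begin{itemize}
\item $\B(p,R)$ is the open ball of radius $R$ about $p$, and $d_M$ is the
intrinsic distance on $M$.
\item We write $x=(z,x_3)\in\R^2\times\R$ and call $x_3$ the {\em height}.
\item $N=(N_1,N_2,N_3)$ is the unit normal of an $H$-disk, so that
$\Delta x=2HN$, $\Delta N_3=-|A|^2N_3$ and $|\nabla x_3|^2=1-N_3^2$.
\item A helicoid is {\em vertical} if its axis is. Convergence to a helicoid
always means smooth convergence on compact sets with multiplicity one or two.
\item A {\em $2$-valued graph} over $\{a\leq|z|\leq b\}$ is the graph of a
function $u(r,\theta)$ of polar coordinates $a\leq r\leq b$,
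$|\theta|\leq2\pi$.
\end{itemize}

\begin{definition}
A sequence of $H_n$-disks $\Sigma_n$ is {\em admissible} if
$\dist(\vec0,\Sigma_n)$ is bounded and
$\dist(\vec0,\partial\Sigma_n)\to\infty$.
\end{definition}

\begin{theorem}[Radius estimate, Theorem~3.4 in~\cite{mt7}]\label{radius}
There is a constant $\mathcal R$ such that
$H\dist(x,\partial M)\leq\mathcal R$ for every $H$-disk $M$ and every
$x\in M$.
\end{theorem}

Thus $H_n\to0$ along every admissible sequence. If such a sequence has locally
bounded curvature in an open set $U$, then it is locally a union of disjoint
graphs with uniform estimates, which we call {\em sheets}. By the usual
compactness argument (\cite[Appendix~B]{cm4}, \cite[Section~3]{mt9}), a
subsequence converges $C^\alpha$, for all $\alpha\in(0,1)$, to a minimal
lamination of $U$ whose leaves are made of the smooth limits of sheets.

\begin{theorem}[Extension of multi-valued graphs~\cite{cm1,mt7}]\label{ext}
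Let $\Sigma_n$ be admissible, let $r_n\to0$, and suppose that $\Sigma_n/r_n$
converges to a helicoid whose axis is the $x_3$-axis. Given $\tau\in(0,1)$ and
$R>0$, there is $\omega>0$ such that for $n$ large $\Sigma_n$ contains a
$2$-valued graph $u$ over $\{\omega r_n\leq|z|\leq R\}$ with
\[
|\nabla u|\leq\tau,\qquad |u|\leq\omega r_n+\tau|z|.
\]
\end{theorem}

This is the sequential form of Theorem~0.3 in~\cite{cm1} when $H_n=0$, and of
Theorem~2.23 in~\cite{mt7}, as quoted in~\cite[Section~2]{mt9}, when $H_n>0$.
Those statements concern disks with boundary in a sphere. One applies them to
the subdisk bounded by the outer boundary curve of a component of the
intersection of $\Sigma_n$ with a large ball. In~\cite{mt7} the graph is
$3$-valued and is centered at a maximum of $|A|(x)(a-|x-q|)$, where
$q\in\Sigma_n$ and $a|A|(q)$ is large. Take $|q|=o(r_n)$ and let $a$ be a
large fixed multiple of $r_n$. The maximum is then at distance $o(r_n)$ from
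$\vec0$, and the form above follows after enlarging $\omega$.

Next we recall flux. On an $H$-disk the $\R^3$-valued form $(N+Hx)\times dx$
is closed, hence exact. Let $x_3^*$ be a primitive of its third component and
put
\[
h=x_3+ix_3^* .
\]
When $H=0$, $x_3^*$ is a harmonic conjugate of $x_3$ up to sign. Along an
admissible sequence, $|dh(v)|\leq2|v|$ on any fixed bounded set for $n$ large.
A minimal surface has {\em zero flux} if $N\times dx$ is exact on it.

\begin{theorem}\label{minimal}
\begin{enumerate}[1.]
\item \cite[Theorem~1.6]{mr} A minimal lamination of $\R^3$ either consists of
one properly embedded leaf, or contains a plane. In the second case each
non-flat leaf is properly embedded in an open slab or half-space.
\item \cite[Theorem~7]{mpr3} A leaf of finite genus of a minimal lamination of
$\R^3$ is properly embedded in $\R^3$.
\item \cite{cmw} A connected, properly embedded minimal surface in $\R^3$ with
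zero flux has one end.
\item \cite{mr} A non-flat, simply connected, properly embedded minimal
surface in $\R^3$ is a helicoid.
\item \cite{fs} A complete oriented minimal surface in $\R^3$ with a positive
Jacobi function is flat.
\end{enumerate}
\end{theorem}

\begin{definition}
For $x$ in an $H$-disk $M$, let $\rho(x)$ be the largest
$r\leq d_M(x,\partial M)$ such that $|A|\leq1/r$ on the intrinsic ball of
radius $r$ about $x$. A point $p\in\R^3$ is a {\em singular point} of an
admissible sequence $\Sigma_n$ if there are $y_n\in\Sigma_n$ with $y_n\to p$
and $\rho(y_n)\to0$.
\end{definition}

The function $\rho$ is $1$-Lipschitz for $d_M$. If
$\rho(x)<d_M(x,\partial M)$, then $|A|=1/\rho(x)$ at some point within
intrinsic distance $\rho(x)$ of $x$. So an admissible sequence either has
locally bounded curvature in $\R^3$ or has a subsequence with a singular point.

Let $Z=\{N_3=0\}\subset M$ be the set of points with vertical tangent plane.
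Since $N_3$ is a Jacobi function, $M-Z$ is stable. The curvature estimate for
stable constant mean curvature surfaces~\cite{rst} says that $|A|$ times the
intrinsic distance to the boundary is at most a universal constant. Hence
there is a universal $c_0\in(0,1)$ with
\begin{equation}\label{stable}
\rho(x)\geq c_0\,d_M(x,Z\cup\partial M).
\end{equation}

\section{Proof of the limit lamination theorem for $H$-disks.}

Let $M_n$ be as in Theorem~\ref{main}. After passing to a subsequence, we are
in one of two cases.

\medskip
\noindent{\bf Case A:} $M_n$ has locally bounded curvature in $\R^3$.

\smallskip
\noindent{\bf Case B:} $M_n$ has a singular point.
\medskip

We show that they lead to items A and B respectively. The two items clearly
exclude each other.

\subsection{Case A.}

\begin{claim}\label{helicoid}
Let $\Sigma_n$ be admissible with locally bounded curvature in $\R^3$, and
suppose that $|A|(y_n)\geq c>0$ at a bounded sequence of points
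$y_n\in\Sigma_n$. Then a subsequence converges to a helicoid.
\end{claim}

\begin{proof}
A subsequence converges to a minimal lamination $\cL$ of $\R^3$ with a
non-flat leaf $L$, which is two-sided by item~1 of Theorem~\ref{minimal}.

Suppose that, along a subsequence, two distinct sheets with the same
orientation converge to one disk in $L$. Continue them over larger and larger
disks in the universal cover of $L$. They remain disjoint normal graphs with
the same mean curvature. By the Harnack inequality, their normalized
differences subconverge to a positive Jacobi function on the cover. This
contradicts item~5.

So at most one sheet of each orientation converges to a given disk in $L$.
Hence sheets close up along loops, and each compact domain in $L$ lifts to a
normal graph in $\Sigma_n$ for $n$ large. As $\Sigma_n$ is a disk, $L$ has
genus zero and zero flux. By items 2, 3 and 4, $L$ is a helicoid. A helicoid
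meets every plane, so $L$ is the only leaf by item~1, and the multiplicity is
at most two.
\end{proof}

The next claim will serve in both cases.

\begin{claim}\label{disk}
Let $M$ be an $H$-disk and let $D\subset M\cap\B(R)$ be a closed disk, where
$HR<1$. Let $\Omega$ be a component of $M\cap\B(1)$ whose closure lies in the
interior of $D$. Then $\Omega$ is an open disk and $\overline\Omega$ is a
compact disk with piecewise smooth boundary.
\end{claim}

\begin{proof}
The real analytic function $f=|x|^2-1$ satisfies
$\Delta f=4+4H\langle x,N\rangle>0$ on $D$. So every Jordan curve in
$\overline\Omega$ bounds an open disk in $D$ on which $f<0$. In particular
$\Omega$ is simply connected.

It remains to examine $\overline\Omega$ at a critical point
$q\in\partial\Omega$ of $f$. The Hessian at $q$ has a positive eigenvalue. By
the Morse lemma with parameters, $f=\xi^2+\varphi(\eta)$ in analytic
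coordinates $(\xi,\eta)$ centered at $q$, with $\varphi$ analytic. Near $q$,
the set $\{f<0\}$ thus consists of at most two wedges, one in $\eta>0$ and one
in $\eta<0$, each bounded by the arcs $\xi=\pm\sqrt{-\varphi(\eta)}$. If
$\Omega$ contained both, some Jordan curve in $\Omega\cup\{q\}$ would pass
through $q$ along $\xi=0$. It would enclose points $(\xi,0)$, at which $f>0$,
and this is impossible. Hence $\overline\Omega$ is a compact surface with
piecewise smooth boundary and interior $\Omega$.
\end{proof}

Assume Case A. By Claim~\ref{helicoid}, a subsequence of $M_n$ converges to a
helicoid $\cH$ through $\vec0$. Fix a compact disk in $\cH$ whose interior
contains $\cH\cap\overline\B(10)$. For $n$ large, $M_n\cap\overline\B(1)$ lies
in the interiors of one or two normal graphs over this disk, so
Claim~\ref{disk} applies to every component of $M_n\cap\B(1)$.

For the distance bound let $r=1.01$. It suffices to join any two points in one
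component of $\cH\cap\B(r)$ by a path in $\cH$ of length at most $8r$. Let $d$
be the distance from $\vec0$ to the axis. If $d\leq2r$, follow a ruling, the
axis and another ruling, for a total length of at most $3r+2r+3r$. If $d>2r$,
the component lies in one half of the helicoid, and the angle about the axis
varies on it by at most $2\arcsin(r/d)\leq 2\pi r/(3d)$. Follow a helix, whose
radius is at most $3d/2$, and then a ruling. The length is at most
$(\pi r+2r)+2r<8r$. This proves item~A.

\subsection{Case B: horizontal barriers.}

\begin{claim}\label{plane}
Let $p$ be a singular point of an admissible sequence $\Sigma_n$.
\begin{enumerate}[1.]
\item Along a subsequence, there are $p_n\in\Sigma_n$ with $p_n\to p$, and
$r_n\to0$, such that $(\Sigma_n-p_n)/r_n$ converges to a helicoid whose axis
contains $\vec0$.
\item Given any such $p_n,r_n$, let $P$ be the plane through $p$ orthogonal to
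the axis. Each point of $P-\{p\}$ has a neighborhood in $P$ that is a $C^1$
limit of disks in $\Sigma_n$. No disk that cuts $P$ transversely is a $C^1$
limit of disks in a subsequence of $\Sigma_n$.
\end{enumerate}
\end{claim}

\begin{proof}
Take $y_n\to p$ with $|A|(y_n)\to\infty$ and put $a_n=|A|(y_n)^{-1/2}$. Let
$p_n$ maximize $|A|(x)(a_n-|x-y_n|)$ on $\Sigma_n$ and let $r_n=1/|A|(p_n)$.
The surfaces $(\Sigma_n-p_n)/r_n$ have $|A|(\vec0)=1$, and $|A|\leq2$ in balls
that exhaust $\R^3$. Claim~\ref{helicoid} gives a helicoid, and moving $p_n$
by $O(r_n)$ puts $\vec0$ on its axis.

The first assertion of item~2 is Theorem~\ref{ext} with $\tau\to0$. A disk
that cuts $P$ transversely does so at some point other than $p$, so the second
assertion follows because $\Sigma_n$ is embedded.
\end{proof}

Assume Case B from now on. Apply Claim~\ref{plane} to $M_n$, pass to the
subsequence, and rotate so that the resulting helicoid is vertical. Let
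$R_n=\dist(\vec0,\partial M_n)$. By a {\em rescaling} we mean a sequence
\[
\Sigma_n=(M_n-q_n)/r_n,\qquad |q_n|+r_n=o(R_n),\quad \dist(q_n,M_n)=O(r_n),
\]
defined along any subsequence. Rescalings are admissible. Bounded translations
of a rescaling, and blow-ups of it at bounded sequences of its points, are
again rescalings.

{\em Every helicoid that is the limit of a rescaling is vertical.} Indeed,
choose $m_n=o(R_n)$ with $1+|q_n|+r_n=o(m_n)$. Both this helicoid and the
original one are blow-up limits of $M_n/m_n$ at the singular point $\vec0$.
By item~2 of Claim~\ref{plane}, the two associated planes coincide.

Consequently, if $p$ is a singular point of a rescaling, then the horizontal
plane through $p$ has the properties in item~2 of Claim~\ref{plane}. They hold
for the whole sequence, since the argument applies to each subsequence. We
call $x_3(p)$ a {\em singular height}. Below, $\Sigma_n$ always denotes a
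rescaling and $Z_n=\{N_3=0\}\subset\Sigma_n$.

\begin{claim}\label{steep}
Let $a$ be a singular height of $\Sigma_n$. Let $y_n\in\Sigma_n$ converge to a
point of height $t$, with $|\nabla x_3|(y_n)\geq\delta>0$. Then
\[
\limsup_{n\to\infty}\rho(y_n)\leq4\delta^{-2}|t-a|.
\]
\end{claim}

\begin{proof}
Otherwise $\rho(y_n)>r>4\delta^{-2}|t-a|$ along a subsequence, for some $r$.
Within intrinsic distance $\delta r/2$ of $y_n$ we have $\rho\geq r/2$ and
$|\nabla x_3|\geq\delta/2$. So for $n$ large the gradient line of $x_3$
through $y_n$ reaches height $a$ within this distance. Small disks about the
point reached subconverge to a disk that cuts $\{x_3=a\}$ transversely,
contrary to Claim~\ref{plane}.
\end{proof}

Call a point $q\in Z_n$ {\em good} if $\nabla N_3(q)\neq0$ and the curve $Z_n$
makes an angle less than $\pi/4$ with the vertical at $q$, and {\em bad}
otherwise. This notion is invariant under translations and dilations.

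\begin{claim}\label{arcs}
Let $\vec0$ be a singular point of $\Sigma_n$ and let $T>0$. Suppose that for
each $R$, all points of $Z_n\cap\B(R)\cap\{|x_3|\leq T\}$ are good when $n$ is
large. Then, along a subsequence, there are one or two disjoint arcs
$\gamma_n^j\colon[-T,T]\to Z_n$, parametrized by height, with
$|(\gamma_n^j)'|\leq\sqrt2$ and $\gamma_n^j(0)\to\vec0$. For each $R$, they
cover $Z_n\cap\B(R)\cap\{|x_3|\leq T\}$ when $n$ is large.
\end{claim}

\begin{proof}
Take $p_n,r_n$ from Claim~\ref{plane} and fix $R$. By the hypothesis for a
larger ball, each point of $Z_n\cap\B(R)\cap\{|x_3|\leq T\}$ lies on a unique
arc $\beta\colon[-T,T]\to Z_n$ parametrized by height, with horizontal speed
less than $1$. Let $q$ be the point of $\beta$ at the height of $p_n$, and let
$d=|q-p_n|$. Then $d\leq R'=R+2T+1$.

Use coordinates centered at $p_n$. Apply Theorem~\ref{ext} with outer radius
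$2R'$ and $\tau=T/(8R')<1/8$, and suppose that $d\geq8\omega r_n$. Over the
horizontal disk of radius $d/2$ about $q$, $\Sigma_n$ contains a graph $u$
with
\[
|u|\leq\omega r_n+\tfrac32\tau d<\tfrac12\min\{d,T\}
\]
for $n$ large. While $|x_3|\leq\frac12\min\{d,T\}$, the arc $\beta$ stays over
this disk, so it meets the graph. This is impossible, because the graph has no
vertical tangent plane.

Hence $d<8\omega r_n$. On the limit helicoid $N_3$ vanishes only on the axis,
where its derivative along the rulings is nonzero. So each of the one or two
graphs converging to the helicoid contains exactly one possible point $q$, and
this point is at distance $o(r_n)$ from $p_n$. The arcs through these points
are the $\gamma_n^j$.
\end{proof}

\subsection{Case B: the maximum principle.}

The next claim is the main step. It is motivated by Privalov's uniqueness
theorem. On a leaf spiraling into $\{x_3=0\}$, the Gauss map, seen as a
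function of $h$, would become vertical along all of the imaginary axis except
for one or two points. The proof uses only the second derivative test.

\begin{claim}\label{key}
Suppose that $\Sigma_n$ has a singular point and satisfies the following
condition.
\begin{itemize}
\item[$(*)$] There is $\rho_0>0$ such that for each $R$, all points of
$Z_n\cap\B(R)$ with $\rho<\rho_0$ are good when $n$ is large.
\end{itemize}
Then, along a subsequence, every real number is a singular height.
\end{claim}

\begin{proof}
Translate so that $\vec0$ is singular, and let $T=\rho_0/5$. It suffices to
show that along a subsequence all heights in $[-T,T]$ are singular, since we
can then iterate and take a diagonal subsequence.

By Claim~\ref{steep} with $\delta=1$ and by $(*)$, Claim~\ref{arcs} applies.
We may assume that the arcs $\gamma_n^j$ and the uniformly Lipschitz functions
$\rho\circ\gamma_n^j$ converge uniformly. Let
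\[
s(t)=\min_j\lim_{n\to\infty}\rho(\gamma_n^j(t)).
\]
Then $s(0)=0$ and every zero of $s$ is a singular height. Suppose that $s$ is
positive somewhere, say at a positive height. After a vertical translation we
have, for some $b>0$, that $0$ is a singular height, $s>0$ on $(0,b]$, and the
arcs are defined on $[-b,b]$.

\medskip
\noindent{\em Two estimates.} Let $y_n\in\Sigma_n$ converge, along a
subsequence, to a point of height $t\in[0,2b/3]$. We claim that there are
positive constants $c_1(t_1)$ and $c_2(\delta,\kappa)$, independent of the
sequence $y_n$, such that:
\begin{enumerate}[(i)]
\item if $t\geq t_1>0$, then $\liminf\rho(y_n)\geq c_1(t_1)$;
\item if $|\nabla x_3|(y_n)\geq\delta>0$ and
$|h(y_n)-h(\gamma_n^j(0))|\geq\kappa>0$ for each $j$, then
$t\geq c_2(\delta,\kappa)$.
\end{enumerate}

For (i), let $\eta$ be the least of $t_1/2$, $b/4$ and
$\frac12\min_{[t_1/4,b]}s$. If $d_{\Sigma_n}(y_n,Z_n)\geq\eta$, then
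$\rho(y_n)\geq c_0\eta$ by~\eqref{stable}. Otherwise $y_n$ is within intrinsic
distance $\eta$ of a point of an arc at which $\rho\geq2\eta-o(1)$. So
$c_1=c_0\eta$ works.

For (ii), put $l=(1+4c_0^{-1}\delta^{-2})t$. By Claim~\ref{steep}
and~\eqref{stable}, $t+d_{\Sigma_n}(y_n,Z_n)\leq l+o(1)$. If $l<b$, a point of
$Z_n$ nearest to $y_n$ lies on some $\gamma_n^j$. Then a path of length at
most $3l+o(1)$ joins $y_n$ to $\gamma_n^j(0)$, and so $\kappa\leq6l$. In any
case $l\geq\min\{b,\kappa/6\}$, which proves (ii).

\medskip
\noindent{\em The test function.} On $\Sigma_n\cap\{0\leq x_3\leq b\}$ define
two functions with values in $[0,\infty]$,
\[
G=\sum_j\re\bigl(h-h(\gamma_n^j(0))\bigr)^{-1/2},\qquad S=N_3\artanh N_3 .
\]
We use the principal branch, for which
$\frac12|w|^{-1/2}\leq\re w^{-1/2}\leq(\re w)^{-1/2}$ when $\re w\geq0$. On a
minimal surface $|\nabla N_3|^2=\frac12|A|^2(1-N_3^2)$. So $\artanh N_3$ is
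harmonic where it is finite, and there
\begin{equation}\label{S}
\Delta S=|A|^2(1-S).
\end{equation}
(On the helicoid, $S-1$ is a classical Jacobi function.) Also
$|\nabla x_3|>\frac12$ wherever $S<1$, since
$\frac{\sqrt3}2\artanh\frac{\sqrt3}2>1$. Let
\begin{equation}\label{Q}
Q=(b-x_3)^2-\lambda G-\mu S-\nu|x|^2 .
\end{equation}
The positive constants do not depend on $n$, and are chosen in this order.
\begin{itemize}
\item Take $\lambda$ with $2\lambda(b/2)^{-1/2}\leq b^2/16$, and put
$\kappa=\lambda^2/(4b^4)$.
\item Put $K=1/c_1(c_2(\frac12,\kappa))$ and $\mu=1/(4K^2)$.
\item Take $\delta>0$ such that $S\leq b^2/\mu$ implies
$|\nabla x_3|\geq\delta$.
\item Take $\nu$ with $4\nu<\min\{\frac14,2\delta^2\}$ and
$\nu|\gamma_n^1(b/2)|^2\leq b^2/16$ for all $n$.
\end{itemize}

The upper semicontinuous function $Q$ attains its maximum on the compact set
$\Sigma_n\cap\{0\leq x_3\leq b\}$ at a point $y_n$, and
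$Q(y_n)\geq Q(\gamma_n^1(b/2))\geq b^2/8$. Hence $x_3(y_n)\leq2b/3$, and each
of $\lambda G$, $\mu S$ and $\nu|x|^2$ is at most $b^2$ at $y_n$. So the
points $y_n$ are bounded and satisfy the hypotheses of (ii). A subsequence
converges to a point $y$ of height $t\in(0,2b/3]$.

By (i), intrinsic disks of a fixed small radius about $y_n$ subconverge
smoothly to a minimal disk about $y$, on which $0<x_3<b$ and $S$ is finite.
Each term of $G$ subconverges smoothly to a harmonic function on this disk;
the limit is zero if $|h(y_n)-h(\gamma_n^j(0))|\to\infty$. The limit of $Q$
has a maximum at $y$. By~\eqref{S},
\[
2|\nabla x_3|^2+\mu|A|^2(S-1)-4\nu\leq0\quad\text{at }y .
\]
If $S(y)\geq1$, the left side is at least $2\delta^2-4\nu>0$. If $S(y)<1$,
then $|\nabla x_3|(y)>\frac12$, so (ii) and (i) give $|A|(y)\leq K$. The left
side is then at least $\frac12-\frac14-4\nu>0$. This contradiction shows that
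$s\equiv0$.
\end{proof}

Condition $(*)$ is now removed by choosing a bad point of almost least scale.

\begin{claim}\label{allgood}
Along any subsequence, let $q_n\in M_n$ be points with vertical tangent plane
and $|q_n|=o(R_n)$. Then $q_n$ is good for $n$ large, and
$(M_n-q_n)/\rho(q_n)$ subconverges to a helicoid whose axis is the $x_3$-axis.
\end{claim}

\begin{proof}
Choose $m_n=o(R_n)$ with $1+|q_n|=o(m_n)$. Claim~\ref{steep}, applied to
$M_n/m_n$, gives $\rho(q_n)=o(m_n)$. So $\Sigma_n=(M_n-q_n)/\rho(q_n)$ is a
rescaling, and it has $\rho(\vec0)=1$.

Suppose first that $\Sigma_n$ satisfies $(*)$. If a subsequence had a singular
point, Claim~\ref{key} would make $0$ a singular height, and Claim~\ref{steep}
would give $\rho(\vec0)\to0$. So the curvature is locally bounded. By
Claim~\ref{helicoid} a subsequence converges to a helicoid, which is vertical.
Its tangent plane at $\vec0$ is vertical, so $\vec0$ lies on its axis. By
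smooth convergence, $q_n$ is good for large $n$ in this subsequence.

Now suppose that, after passing to a subsequence, every $q_n$ is bad. Choose
$K_n\to\infty$ with $K_n\rho(q_n)=o(R_n)$. Starting from $q=q_n$, replace $q$
by a bad point $q'\in\B(q,K_n\rho(q))$ with $\rho(q')<\rho(q)/2$, for as long
as there is one. The total displacement is at most $2K_n\rho(q_n)=o(R_n)$. We
therefore stay in a compact subset of the interior of $M_n$, where $\rho$ has
a positive minimum, and the process stops at a bad point $q_n'$ with
$|q_n'|=o(R_n)$. The rescaling $(M_n-q_n')/\rho(q_n')$ satisfies $(*)$ with
$\rho_0=\frac12$. By the previous paragraph some $q_n'$ is good, a
contradiction.

This proves the first assertion. It implies that every rescaling satisfies
$(*)$, and the second assertion follows.
\end{proof}

\begin{claim}\label{foliation}
Let $p$ be a singular point of a rescaling $\Sigma_n$, and let $\ell$ be the
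vertical line through $p$. Then the following hold along a subsequence.
\begin{enumerate}[1.]
\item In each bounded set, $Z_n$ is covered for $n$ large by one or two arcs
of $Z_n$ that converge $C^1$ to a segment of $\ell$, and $\rho\to0$ uniformly
on them.
\item $\Sigma_n$ has locally bounded curvature in $\R^3-\ell$, and converges
there to the foliation by horizontal planes.
\end{enumerate}
\end{claim}

\begin{proof}
Translate $p$ to $\vec0$. By Claim~\ref{allgood}, Claim~\ref{arcs} applies for
every $T$, and the tangent lines of the arcs become uniformly vertical. By
Claim~\ref{key} we may assume that every height is singular. Then
Claim~\ref{steep} shows that $\rho\to0$ along any bounded sequence of points
at which $|\nabla x_3|$ is bounded away from zero. This proves item~1.

By item~1 and~\eqref{stable}, $\rho$ is bounded away from zero on each compact
subset of $\R^3-\ell$. By the preceding observation, $|\nabla x_3|\to0$
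uniformly there. So all limits of sheets are horizontal. Every horizontal
plane contains a singular point, which must lie on $\ell$, and so by
Claim~\ref{plane} these limits fill $\R^3-\ell$.
\end{proof}

Apply Claim~\ref{foliation} to $M_n$ itself. Since $|A|\to0$ on compact
subsets of $\R^3-\ell$ and $|A|(\vec0)\geq\varepsilon$, the line $\ell$ is the
$x_3$-axis. By item~1, $\vec0$ is a singular point. This gives the points
$p_n$ in item~B and proves part~(a).

\subsection{Case B: the domains $\cC_n$.}

Let $\gamma_n^j\colon[-3,3]\to M_n$ be the one or two arcs just obtained,
parametrized by height. For $x\in M_n\cap\B(3)$ put
\[
v(x)=x-\gamma_n^1(x_3),\qquad s_n(x)=\rho(\gamma_n^1(x_3)).
\]
The vector $v$ is horizontal. The function $s_n$ is a $\sqrt2$-Lipschitz
function of the height and tends uniformly to zero. The following two facts
hold uniformly as $n\to\infty$.
\begin{enumerate}[(I)]
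\item In the tube $\{|v|\leq2s_n\}$, each horizontal plane cuts $M_n$
transversely in one or two arcs. On the scale $s_n$, each arc is $C^1$-close
to a diameter of the tube and has exactly one point with $N_3=0$, near its
midpoint.
\item Where $|v|\geq s_n$, we have $N_3\neq0$ and
$\langle N,v/|v|\rangle=o(1)$.
\end{enumerate}
Fact (I) follows from Claim~\ref{allgood}. To check (II), take points $y_n$ in
this region, of heights $t_n$, and pass to a subsequence. If $|v|/s_n$ is
bounded at $y_n$, use Claim~\ref{allgood} at $\gamma_n^1(t_n)$: off the axis
of a vertical helicoid $N_3\neq0$, and $v$ points along a ruling. If
$|v|/s_n\to\infty$, the rescaling $(M_n-\gamma_n^1(t_n))/|v(y_n)|$ has a
singular point at $\vec0$. The images of the $y_n$ lie on the horizontal unit
circle, so by Claim~\ref{foliation} their tangent planes become horizontal.

Consider the horizontal tangent line field on $\{|v|<2s_n\}$, and the line
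field spanned by the tangential part of $v$ on $\{|v|>s_n\}$. On the overlap
both make an angle $o(1)$ with $v$. Patch them with a partition of unity to
obtain a smooth line field $Y$ on $M_n\cap\B(3)$.

In $\{|v|\geq s_n\}$, follow an integral curve of $Y$ outward with unit speed.
The height changes at rate $o(1)$ and $|v|$ at rate $1+o(1)$, so $|v|-s_n$
strictly increases. In $\{|v|\leq s_n\}$ the integral curves follow the arcs
in (I). Therefore an integral curve meets $\{N_3=0\}$ at most once. Moreover,
followed inward from a point $x\in\B(2)$, it reaches some $\gamma_n^j$ at
height $x_3+o(1)$, after length $|v(x)|+o(1)$.

Orient $Y$ along $\gamma_n^j$, and let $\Phi_n^j(t,\sigma)$ be the point at
signed arc length $\sigma$ on the integral curve through $\gamma_n^j(t)$.
Let $r=1.01$ and $E=\{t^2+\sigma^2\leq r^2\}$. By the previous paragraph,
\[
|\Phi_n^j(t,\sigma)|=\sqrt{t^2+\sigma^2}+o(1)\quad\text{on }E .
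\]
The field $Y$ is transverse to the arcs, and no integral curve meets them
twice. So the maps $\Phi_n^j$ are embeddings of $E$ with disjoint images. Put
\[
\cC_n=\bigcup_j\Phi_n^j(E).
\]
For $n$ large, $\cC_n\subset\B(2)$, its boundary misses $\overline\B(1)$, and
its interior contains $M_n\cap\overline\B(1)$.

Join $(t,\sigma)$ to $(t',\sigma')$ in $E$ by the polygon through $(t,0)$ and
$(t',0)$. Its image lies in $\Phi_n^j(E)$ and has length at most
\[
|\sigma|+(1+o(1))|t-t'|+|\sigma'|\leq(1+o(1))\,2\sqrt2\,r<2.9
\]
for $n$ large. Since $\gamma_n^j(0)\to\vec0$, each disk meets $\B(1/n)$ after
we pass to a subsequence and renumber. Finally, Claim~\ref{disk} with
$D=\Phi_n^j(E)$ gives the assertion about the components of $M_n\cap\B(1)$.
This proves part~(b) and completes the proof of Theorem~\ref{main}. \qed

\section{An application of the main theorem}

Since the one-sided curvature estimate for $H$-disks was not used above, we
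can now deduce it.

\begin{corollary}[Meeks and Tinaglia~\cite{mt9}]
There are $\varepsilon\in(0,\frac12)$ and $C>0$ with the following property.
If an $H$-disk $D$ misses $\B(R)\cap\{x_3=0\}$ and its boundary misses
$\B(R)\cap\{x_3>0\}$, then $|A_D|\leq C/R$ on
$D\cap\B(\varepsilon R)\cap\{x_3>0\}$.
\end{corollary}

\begin{proof}
We may take $R=1$. If the statement fails, there are such disks $D_n$ and
points $y_n\in D_n\cap\{x_3>0\}$ with $y_n\to\vec0$ and $|A|(y_n)\to\infty$.
For a generic radius $r\in(\frac12,1)$, the component of
$D_n\cap\overline\B(r)$ through $y_n$ is a smooth domain that misses
$\partial D_n$. Replace $D_n$ by the subdisk bounded by the outer boundary
curve of this domain. Then $\partial D_n$ misses $\B(\frac12)$.

Choose $\lambda_n\to\infty$ with $\lambda_n|y_n|\to0$ and
$|A|(y_n)/\lambda_n\to\infty$. A subsequence of $M_n=\lambda_n(D_n-y_n)$ falls
under Case~B, and it misses horizontal disks that converge to the plane
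$\{x_3=0\}$. By Claim~\ref{foliation}, arcs in $M_n$ converge to a line
through $\vec0$, and sheets of $M_n$ converge to the planes orthogonal to that
line. Either the line or these planes cross $\{x_3=0\}$ transversely, which is
a contradiction.
\end{proof}

\end{document}
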